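\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ID}{\mathrm{ID}}
\renewcommand{\P}{\mathcal{P}(\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On signed triplets common to classical and free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hotta, M\l otkowski, Sakuma and Ueda extended the Bercovici-Pata bijection by finding
triplets with a signed L\'evy measure which are characteristic triplets in both the
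classical and the free sense. We give a short proof of their theorem. The free
distribution is obtained by adding an imaginary constant to the $F$-transform of a freely
infinitely divisible law, so that no deconvolution theorem is needed. On the classical
side, P\'olya's criterion is verified by the Cauchy-Schwarz inequality. The argument
improves the constants, and it applies to every finite symmetric measure with finite second
moment in place of a measure with two atoms.
\end{abstract}

\tableofcontents

\section{Introduction}

An infinitely divisible distribution, classical or free, is described by a triplet
$(a,\nu,\gamma)$ consisting of a Gaussian part, a L\'evy measure and a drift; see
\cite{Sato} and \cite{BV,BNT}. The same triplets occur in the two theories, and matching
them gives the Bercovici-Pata bijection \cite{BP}.

If the L\'evy measure is allowed to take negative values, one arrives at the
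quasi-infinitely divisible distributions, studied by Lindner, Pan and Sato \cite{LPS}, and
at their free counterparts, introduced by Hotta, M\l otkowski, Sakuma and Ueda \cite{HMSU}.
A signed triplet may belong to a probability measure in one theory and to none in the other.
Bo\.zejko asked whether the bijection can nevertheless be carried beyond infinite
divisibility. The positive answer in \cite[Section 5]{HMSU} concerns the triplets
\begin{equation}\label{eq:T}
T(c,\nu):=\left(0,\ \frac{c}{\pi x^2}\,dx-\nu(dx),\ 0\right),
\end{equation}
where $c>0$ and $\nu$ is a symmetric L\'evy measure. Corollary 5.4 of that paper states
that $T(c,\nu)$ is both a classical and a free characteristic triplet when
$\nu=p(\delta_{-\lambda}+\delta_\lambda)$ and $c=4\lambda\sqrt p$, with $\lambda>0$ and
$0<4p\le 9$.

The free half of the proof in \cite{HMSU} takes the freely infinitely divisible law with
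L\'evy measure $\nu$, finds its variance by a theorem of Benaych-Georges \cite{BG}, and then
applies the deconvolution theorem of Arizmendi, Tarrago and Vargas \cite{ATV}. The latter
is a much more general result, proved by constructing subordination functions with the
Denjoy-Wolff theorem. The classical half combines P\'olya's criterion with a two-case
analysis of a quadratic polynomial. We are not aware of any other proof.

The aim of this note is to prove the theorem without \cite{ATV} and \cite{BG}, and without
distinguishing cases. Our observation is that a vertical translation turns the desired
Voiculescu transform into that of an ordinary freely infinitely divisible law, and that the
translation can be undone on the level of $F$-transforms. This is an imaginary version of
the identity $\varphi_{\rho\uplus\delta_a}(z)=a+\varphi_\rho(z+a)$, $a\in\R$, for the
Boolean convolution $\uplus$, which was used by Arizmendi and Hasebe
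\cite[Section 3.1]{AH}. It also lowers the constant $2\sqrt2$ of
\cite[Proposition 5.2]{HMSU} to $2$. The constant $2$ was known for deconvolution by a
semicircle law \cite{MNPRT,HMSU} and by a Marchenko-Pastur law \cite{HMSU}. The family
\eqref{eq:T} and the idea of using P\'olya's criterion are taken from \cite{HMSU}.

Section 2 fixes the notation and states the standard results that we use. In Section 3 we
construct the free distributions and give two examples. In Section 4 we treat the classical
side, prove the theorem (Theorem \ref{thm:main}) and deduce the extension of the bijection
(Corollary \ref{cor:BP}).

\section{Preliminaries}

We write $\P$ for the set of probability measures on $\R$, and $\C^{\pm}$ for the open upper
and lower half-planes. For a measure $\nu$ we put $m_0(\nu):=\nu(\R)$ and
$m_2(\nu):=\int x^2\,\nu(dx)$.

\subsection{Characteristic functions}

The only sufficient condition for positive definiteness that we need is P\'olya's.

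\begin{prop}[{\cite{Polya}, \cite[Section XV.3]{Feller}}]\label{prop:Polya}
Let $\phi:\R\to\R$ be even, continuous and convex on $(0,\infty)$, with $\phi(0)=1$ and
$\phi(t)\to0$ as $t\to\infty$. Then $\phi=\widehat\mu$ for some $\mu\in\P$.
\end{prop}

\subsection{Voiculescu transforms}

The Cauchy transform $G_\sigma(z):=\int(z-x)^{-1}\sigma(dx)$ of a finite measure $\sigma$
satisfies
\begin{equation}\label{eq:G}
|G_\sigma(z)|\le\frac{\sigma(\R)}{\Im z},\qquad z\in\C^+.
\end{equation}
For $\mu\in\P$, the $F$-transform $F_\mu:=1/G_\mu$ maps $\C^+$ to $\C^+$, and
$F_\mu(iy)/iy\to1$ as $y\to\infty$. It has an analytic right inverse $F_\mu^{-1}$ on a
truncated cone $\Gamma=\{z:\Im z>M,\ |\Re z|<\Im z\}$. The Voiculescu transform
$\varphi_\mu(z):=F_\mu^{-1}(z)-z$ determines $\mu$, and
$\varphi_{\mu\boxplus\mu'}=\varphi_\mu+\varphi_{\mu'}$; see \cite{BV}. Identities involving
$\varphi_\mu$ are understood to hold on some truncated cone.

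If $\varphi$ is analytic on $\C^+$, then
\begin{equation}\label{eq:inv}
\varphi_\mu=\varphi\quad\Longleftrightarrow\quad
F_\mu(z)+\varphi(F_\mu(z))=z\ \text{ for all }z\in\C^+.
\end{equation}
Indeed, the left side says that the equation on the right holds on the open set
$F_\mu^{-1}(\Gamma)$, and the identity theorem extends it to $\C^+$.

We use two basic facts. The first is a form of Nevanlinna's representation. The second is
the existence part of the free L\'evy-Khintchine theorem, on which the definition of the
Bercovici-Pata bijection already rests.

\begin{prop}[{\cite[Proposition 5.2]{BV}}]\label{prop:F}
Every analytic map $F:\C^+\to\C^+$ with $F(iy)/iy\to1$ as $y\to\infty$ equals $F_\mu$ for
some $\mu\in\P$.
\end{prop}

\begin{prop}[{\cite[Theorem 5.10]{BV}}]\label{prop:FID}
Every analytic map $\psi:\C^+\to\C^-$ with $\psi(z)/z\to0$ as $z\to\infty$
nontangentially equals $\varphi_\rho$ for some freely infinitely divisible $\rho\in\P$.
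\end{prop}

\subsection{Characteristic triplets}

A L\'evy measure is a positive measure on $\R\setminus\{0\}$ which integrates $1\wedge x^2$.
By a \emph{triplet} we mean $T=(a,\nu,\gamma)$, where $a,\gamma\in\R$ and $\nu$ is a
difference of two L\'evy measures, evaluated on Borel sets bounded away from $0$. We call
$T$ a \emph{classical characteristic triplet} of $\mu\in\P$ if
\begin{equation}\label{eq:cLK}
\widehat\mu(t)=\exp\left(-\frac a2t^2+i\gamma t
+\int_\R\left(e^{itx}-1-itx\mathbf 1_{[-1,1]}(x)\right)\nu(dx)\right),
\end{equation}
and a \emph{free characteristic triplet} of $\mu$ if
\begin{equation}\label{eq:fLK}
z\varphi_\mu(1/z)=az^2+\gamma z
+\int_\R\left(\frac1{1-zx}-1-zx\mathbf 1_{[-1,1]}(x)\right)\nu(dx).
\end{equation}
We then write $\mu=\mu^*(T)$ and $\mu=\mu^\boxplus(T)$, respectively. The sets of classical
and of free characteristic triplets are denoted by $\T(*)$ and $\T(\boxplus)$. Both are
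closed under addition, and addition of triplets corresponds to $*$ and to $\boxplus$.

Let $\T$ be the set of triplets with $a\ge0$ and $\nu\ge0$. The two L\'evy-Khintchine
theorems \cite{Sato,BV,BNT} say that $\mu^*$ and $\mu^\boxplus$ map $\T$ bijectively onto
the classes $\ID(*)$ and $\ID(\boxplus)$ of classically and freely infinitely divisible
laws. The \emph{Bercovici-Pata bijection} is the map
$\Lambda:\mu^*(T)\mapsto\mu^\boxplus(T)$, $T\in\T$. It fixes the Cauchy distribution
$\mathbf C_c$, which has the triplet $T(c,0)$ and the transforms
\[
\widehat{\mathbf C_c}(t)=e^{-c|t|},\qquad \varphi_{\mathbf C_c}(z)=-ic.
\]

\section{Deconvolving the Cauchy distribution}

\subsection{Existence}

The free half of the theorem comes from the following statement.

\begin{prop}\label{prop:shift}
Let $\sigma$ be a finite measure on $\R$, and let $c>0$ satisfy $c^2\ge4\sigma(\R)$. Then
there is $\mu\in\P$ with $\varphi_\mu(z)=-ic-G_\sigma(z)$.
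\end{prop}

\begin{proof}
Put $b:=c/2$. By \eqref{eq:G} we have $|G_\sigma(z+ib)|<b$ on $\C^+$, so
\[
\psi(z):=-ib-G_\sigma(z+ib)
\]
is a bounded analytic map from $\C^+$ to $\C^-$. By Proposition \ref{prop:FID},
$\psi=\varphi_\rho$ for some $\rho\in\P$. By Proposition \ref{prop:F}, $F_\rho+ib=F_\mu$ for
some $\mu\in\P$. Now \eqref{eq:inv} gives
\[
z=F_\rho(z)+\psi(F_\rho(z))=F_\mu(z)-ic-G_\sigma(F_\mu(z)),\qquad z\in\C^+,
\]
which, again by \eqref{eq:inv}, is the claim.
\end{proof}

\begin{cor}\label{cor:free}
Let $\nu$ be a symmetric L\'evy measure, and let $c>0$ satisfy $c\ge2\sqrt{m_2(\nu)}$. Then
$T(c,\nu)\in\T(\boxplus)$.
\end{cor}

\begin{proof}
Put $\sigma(dx):=x^2\nu(dx)$. The integrand in \eqref{eq:fLK} is the sum of $z^2x^2/(1-zx)$
and the odd $\nu$-integrable function $zx\mathbf 1_{\{|x|>1\}}$, so its integral against
$\nu$ is $zG_\sigma(1/z)$. For $T(c,\nu)$, formula \eqref{eq:fLK} therefore reads
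$\varphi_\mu=-ic-G_\sigma$, and Proposition \ref{prop:shift} applies.
\end{proof}

\begin{rem}
The measure constructed above is the Boolean convolution
$\mu=\rho\uplus\mathbf C_{c/2}$. Thus one half of the Cauchy parameter makes $\rho$ freely
infinitely divisible, and the other half pays for the translation.
\end{rem}

\begin{rem}
Only an elementary case of Proposition \ref{prop:FID} is involved, and it can be replaced
by Banach's fixed point theorem. For $z\in\C^+$, the map $w\mapsto z+ic+G_\sigma(w)$ sends
the half-plane $\{\Im w\ge b+\Im z\}$ into itself, with Lipschitz constant at most
$b^2/(b+\Im z)^2<1$. Its iterates, started at $z+ic$, are analytic in $z$ and converge
locally uniformly to a fixed point $F(z)$ with $|F(z)-z-ic|\le b$. Proposition \ref{prop:F}
and \eqref{eq:inv} then give Proposition \ref{prop:shift}. An equation of this form, with
the same threshold, is solved in \cite[Section 2]{MNPRT} by the Denjoy-Wolff theorem.
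\end{rem}

\subsection{Examples}

Two phenomena discovered in \cite[Section 4]{HMSU}, a negative Gaussian part and a L\'evy
measure of negative total mass, can be read off at once. They are not needed in Section 4.

\begin{ex}
Take $\sigma=s^2\delta_0$ with $0<2s\le c$. Then $\mu$ has the free characteristic triplet
$(-s^2,\frac{c}{\pi x^2}dx,0)$. This example also shows that the constant in Proposition
\ref{prop:shift} is optimal. If $\mu$ existed for some $0<c<2s$, then \eqref{eq:inv} would
give
\[
(2F_\mu(z)-z-ic)^2=(z+ic)^2+4s^2,\qquad z\in\C^+.
\]
This is impossible, because the right side has a simple zero at $i(2s-c)\in\C^+$.
\end{ex}

\begin{ex}
Take $c=4$ and $\nu(dx)=2x^{-2}\mathbf 1_{[-1,1]}(x)\,dx$, so that $m_2(\nu)=4$. Then
$T(c,\nu)\in\T(\boxplus)$ by Corollary \ref{cor:free}. Since $4/\pi<2$, the signed L\'evy
measure of this triplet has total mass $-\infty$.
\end{ex}

\section{Extending the Bercovici-Pata bijection}

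We begin with the classical counterpart of Corollary \ref{cor:free}.

\begin{prop}\label{prop:classical}
Let $\nu$ be a symmetric L\'evy measure with $m_0=m_0(\nu)$ and $m_2=m_2(\nu)$ finite, and
let $c>0$ satisfy $2c\ge\sqrt{m_2}\,\bigl(1+\sqrt{1+4m_0}\,\bigr)$. Then
$T(c,\nu)\in\T(*)$.
\end{prop}

\begin{proof}
For $T(c,\nu)$, the right side of \eqref{eq:cLK} is
\[
\phi(t)=\exp\left(-c|t|+\int(1-\cos tx)\,\nu(dx)\right).
\]
This function is even and continuous, with $\phi(0)=1$ and $0<\phi(t)\le e^{2m_0-c|t|}$. By
Proposition \ref{prop:Polya}, it suffices to show that $\phi''(t)\ge0$ for $t>0$. Put
$s:=\sqrt{m_2}$. We use first $y^2\ge2sy-s^2$, and then the Cauchy-Schwarz inequality
together with $(x\cos tx-2s\sin tx)^2\le x^2+4s^2$:
\begin{align*}
\frac{\phi''(t)}{\phi(t)}
&=\left(c-\int x\sin tx\,\nu(dx)\right)^2+\int x^2\cos tx\,\nu(dx)\\
&\ge2sc-s^2+\int x\,(x\cos tx-2s\sin tx)\,\nu(dx)\\
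&\ge2sc-s^2-s^2\sqrt{1+4m_0}\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

Putting the two halves together, we obtain the main result. Its last assertion contains
\cite[Corollary 5.4]{HMSU}, where $p\le9/4$.

\begin{thm}\label{thm:main}
Let $\nu\ne0$ be a symmetric L\'evy measure with $m_0=m_0(\nu)$ and $m_2=m_2(\nu)$ finite.
If
\[
c\ge\sqrt{m_2}\,\max\left\{2,\ \frac{1+\sqrt{1+4m_0}}{2}\right\},
\]
then $T(c,\nu)\in\T(*)\cap\T(\boxplus)$. In particular, if $\lambda>0$ and $0<p\le5/2$,
then
\[
\left(0,\ \frac{4\lambda\sqrt p}{\pi x^2}\,dx-p(\delta_{-\lambda}+\delta_\lambda),\ 0\right)
\]
is both a classical and a free characteristic triplet, and it does not belong to $\T$.
\end{thm}

\begin{proof}
The first assertion is Corollary \ref{cor:free} combined with Proposition
\ref{prop:classical}. In the second, $m_0=2p\le5$ and $c=4\lambda\sqrt p=2\sqrt2\sqrt{m_2}$,
and we have $1+\sqrt{21}<5.6<4\sqrt2$. The signed L\'evy measure gives the point $\lambda$
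the mass $-p<0$.
\end{proof}

The passage from common triplets to a bijection is formal. Put
\[
\mathcal S:=\T(*)\cap\T(\boxplus),\qquad
\mathcal S(*):=\mu^*(\mathcal S),\qquad
\mathcal S(\boxplus):=\mu^\boxplus(\mathcal S).
\]

\begin{cor}\label{cor:BP}
We have $\ID(*)\subsetneq\mathcal S(*)$ and $\ID(\boxplus)\subsetneq\mathcal S(\boxplus)$.
The formula
\[
\widetilde\Lambda(\mu^*(T)):=\mu^\boxplus(T),\qquad T\in\mathcal S,
\]
defines an isomorphism of the semigroup $(\mathcal S(*),*)$ onto the semigroup
$(\mathcal S(\boxplus),\boxplus)$, and $\widetilde\Lambda$ extends $\Lambda$.
\end{cor}

\begin{proof}
Suppose that $\mu^*(T)=\mu^*(T')$. Choose $U\in\T$ with $T+U,\,T'+U\in\T$. Convolving with
$\mu^*(U)$ gives $\mu^*(T+U)=\mu^*(T'+U)$, so $T=T'$ by injectivity on $\T$. The same
argument applies to $\mu^\boxplus$. Hence $\mu^*$ and $\mu^\boxplus$ are injective
homomorphisms on the semigroup $\mathcal S$, which contains $\T$ properly by Theorem
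\ref{thm:main}. All the assertions follow.
\end{proof}

The extension defined in \cite{HMSU} is a restriction of $\widetilde\Lambda$. Its domain is
the image under $\mu^*$ of the triplets $U+T(c,\nu)$, where $U\in\T$,
$T(c,\nu)\in\mathcal S$ and $\int(x^2\vee|x|)\,\nu(dx)<\infty$. Here one should admit
$(c,\nu)=(0,0)$, so that all of $\T$ is included. These triplets form a subsemigroup of
$\mathcal S$ which contains those displayed in Theorem \ref{thm:main}. Corollary
\ref{cor:BP} and its proof therefore hold verbatim for this subsemigroup.

\begin{rem}
The two separate criteria of \cite{HMSU} are recovered as well. Corollary \ref{cor:free}
contains Proposition 5.2 of that paper, which assumes $c\ge\sqrt{8m_2(\nu)}$. Proposition
5.3 there states that $T(c,p(\delta_{-\lambda}+\delta_\lambda))\in\T(*)$ if
$c\ge\lambda h(p)$, where $h(p)=\sqrt{2p(4p+1)}$ for $p\le1/4$ and $h(p)=2p+\sqrt p$ for
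$p>1/4$. Our Proposition \ref{prop:classical} requires only $c\ge\lambda H(p)$, with
\[
H(p):=\sqrt{p/2}+\sqrt{4p^2+p/2}.
\]
Indeed, $(u+v)^2\le2(u^2+v^2)$ gives $H(p)\le\sqrt{2p(4p+1)}$ for all $p>0$, while for
$p>1/4$ we have $H(p)\le\sqrt{p/2}+2p+1/8\le2p+\sqrt p$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH}
O.~Arizmendi and T.~Hasebe, Semigroups related to additive and multiplicative, free and
Boolean convolutions, \emph{Studia Math.} \textbf{215} (2013), 157--185; arXiv:1105.3344.

\bibitem{ATV}
O.~Arizmendi, P.~Tarrago and C.~Vargas, Subordination methods for free deconvolution,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56} (2020), 2565--2594;
arXiv:1711.08871.

\bibitem{BNT}
O.~E. Barndorff-Nielsen and S.~Thorbj{\o}rnsen, Classical and free infinite divisibility
and L\'evy processes, in \emph{Quantum Independent Increment Processes II}, Lecture Notes
in Math. \textbf{1866}, Springer, 2006, 33--159.

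\bibitem{BG}
F.~Benaych-Georges, Taylor expansions of $R$-transforms: application to supports and
moments, \emph{Indiana Univ. Math. J.} \textbf{55} (2006), 465--481.

\bibitem{BP}
H.~Bercovici and V.~Pata, Stable laws and domains of attraction in free probability theory
(with an appendix by P.~Biane), \emph{Ann. of Math.} \textbf{149} (1999), 1023--1060.

\bibitem{BV}
H.~Bercovici and D.~Voiculescu, Free convolution of measures with unbounded support,
\emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed., Wiley, 1971.

\bibitem{HMSU}
I.~Hotta, W.~M\l otkowski, N.~Sakuma and Y.~Ueda, On freely quasi-infinitely divisible
distributions, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{20} (2023),
doi:10.30757/ALEA.v20-34. Statement numbers refer to arXiv:2107.09473.

\bibitem{LPS}
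A.~Lindner, L.~Pan and K.~Sato, On quasi-infinitely divisible distributions,
\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8483--8520.

\bibitem{MNPRT}
M.~Ma\"ida, T.~D. Nguyen, T.~M. Pham Ngoc, V.~Rivoirard and V.~C. Tran, Statistical
deconvolution of the free Fokker-Planck equation at fixed time, \emph{Bernoulli}
\textbf{28} (2022), 771--802; arXiv:2006.11899.

\bibitem{Polya}
G.~P\'olya, Remarks on characteristic functions, in \emph{Proceedings of the Berkeley
Symposium on Mathematical Statistics and Probability}, Univ. of California Press, 1949,
115--123.

\bibitem{Sato}
K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ.
Press, 1999.

\end{thebibliography}

\end{document}
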